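\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\ep{\varepsilon}
\def\wt{\widetilde}
\def\one{\mathbf{1}}

\begin{document}

\title{The phase diagram of deep residual networks with fractional weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study deep ReLU residual networks of fixed width $d$ whose weights, as functions of the layer, are fractional Gaussian noises with Hurst parameter $H\neq 1/2$. The residual branch is multiplied by $L^{-\beta}$, where $L$ is the depth. Marion, Fermanian, Biau and Vert observed numerically that such a network passes from the identity map to explosion as $\beta$ decreases. We prove that the transition takes place at $\beta=\max(H,1/2)$. At this value the network converges to the solution of a Young equation if $H>1/2$, and to a Brownian diffusion with explicit coefficients if $H<1/2$. Below it we obtain the exact exponential rate of the output. The rate is positive, except when $d=2$ and $H<1/2$. We also show that for $H<1/2$ the explosion is caused by the inner weight matrices: a leaky ReLU network without them collapses to zero. The proofs rest on an estimate for weighted sums of random fields which requires regularity only of their conditional expectations.
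\end{abstract}

\section{Introduction}

Consider the residual network of width $d\geq2$ and depth $L$,
\begin{equation}\label{net}
h_{k+1}=h_k+\ep\,V_{k+1}(W_{k+1}h_k)_+,\qquad k=0,\dots,L-1,\qquad \ep=L^{-\beta}.
\end{equation}
Here $h_0\in\RR^d\setminus\{0\}$ is fixed, $\beta>0$, $V_k$ and $W_k$ are random $d\times d$ matrices, and the positive part is taken coordinatewise. The Jacobian of the network is given by $J_0=I$ and
\begin{equation}\label{jac}
J_{k+1}=J_k+\ep\,V_{k+1}\,\mathrm{diag}(\one_{\{W_{k+1}h_k>0\}})\,W_{k+1}J_k .
\end{equation}
For independent layers, Marion, Fermanian, Biau and Vert \cite{MFBV} proved that, as $L\to\infty$, the network becomes the identity if $\beta>1/2$ and explodes if $\beta<1/2$ and $d\geq9$. The value $\beta=1/2$ leads to a stochastic differential equation (see also \cite{CCRX,Ha}).

To explore the effect of correlations, the authors of \cite{MFBV} took the entries of $\sqrt d\,V_k$ and $\sqrt d\,W_k$ to be $2d^2$ independent fractional Gaussian noises. These are centered stationary Gaussian sequences in $k$ with covariance
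\begin{equation}\label{rho}
\rho_j=\tfrac12\left(|j+1|^{2H}+|j-1|^{2H}-2|j|^{2H}\right),\qquad H\in(0,1).
\end{equation}
This is the model of the present paper, and we assume throughout that $H\neq1/2$. The simulations in \cite[Section 4.1]{MFBV} indicate a transition from identity to explosion at $\beta=H$ when $H>1/2$, and near $\beta=1/2$ when $H<1/2$.

The closest rigorous result is due to Benning, Nourdin and Peccati \cite{BNP}. For a large class of long memory outer weights, they prove that a critically scaled residual network converges to the solution of a Young equation driven by a Hermite process. Their theorem assumes a bounded differentiable activation, and inner weights that approximate a H\"older continuous path. Neither assumption holds in \eqref{net}, and the range $H<1/2$ lies outside their setting. This leaves the following problem.

\medskip
\noindent{\bf Question 1.} For each $H$, what is the critical value of $\beta$ in \eqref{net}, and what is the limit at that value?
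\medskip

When $H<1/2$ the partial sums of the weights have size $L^H$, which is much smaller than $\sqrt L$. So they cannot account for a transition at $\beta=1/2$. We shall see that a Brownian motion is produced by the interaction of $V_k$ with $W_k$.

A limit theorem at the critical scale describes a bounded time interval. Explosion concerns an interval whose length is a power of $L$. For independent layers it is obtained in \cite{MFBV} from the martingale property of $h_k$, which is lost here.

\medskip
\noindent{\bf Question 2.} Does the network explode below the critical value, and at what rate?
\medskip

We answer both questions. Put
\[
\theta=H\vee\tfrac12 .
\]
If $\beta>\theta$, then $h_L\to h_0$ and $J_L\to I$ in probability (Theorem \ref{thm.id}). If $\beta=\theta$, the hidden states converge in law to the solution of
\begin{equation}\label{limits}
dX_t=\begin{cases}
(b/d)X_t\,dt+\sqrt{a/d}\,|X_t|\,d\mathcal W_t&\text{if } H<1/2,\\[2pt]
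(2\pi d)^{-1/2}|X_t|\,dB_t&\text{if } H>1/2,
\end{cases}
\qquad X_0=h_0 .
\end{equation}
Here $\mathcal W$ is a $d$-dimensional Brownian motion, $B$ is a $d$-dimensional fractional Brownian motion (fBm), and the constants $a,b$ are given in \eqref{ab}. If $\beta<\theta$, then in probability
\begin{equation}\label{rates}
\frac{\log|h_L|}{L^{1-\beta/\theta}}\longrightarrow
\begin{cases}
\gamma=\dfrac{d-2+4(d-1)b}{4d}&\text{if } H<1/2,\\[6pt]
\lambda&\text{if } H>1/2,
\end{cases}
\end{equation}
where $\lambda$ is the Lyapunov exponent of the second equation in \eqref{limits} (Theorems \ref{thm.small} and \ref{thm.large}). We have no closed formula for $\lambda$, but we prove that it is positive. The constant $\gamma$ is positive for $d\geq3$ and negative for $d=2$. Thus the diagram observed in \cite{MFBV} holds in every width $d\geq3$. It also holds for the Jacobian in operator norm (Corollary \ref{cor.jac}).

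Diffusion approximations are usually proved for smooth coefficients, either under mixing conditions \cite{Kh,Ki} or by rough path methods \cite{Ke,AKP}. We use instead the fact that a layer becomes smooth after conditioning on the earlier layers. Bounds for sums of conditional expectations are transferred to sums evaluated along the network by the dyadic argument of L\^e's stochastic sewing lemma \cite{Le}. For $H<1/2$ we combine this with a perturbed test function \cite{Ku}, built from a Ces\`aro corrector as in \cite{WW}. For $H>1/2$ we write the network as a perturbed Euler scheme and apply estimates of Hu, Liu and Nualart \cite{HLN}. The limit equation lifts to a linear equation in the Lorentz group, and the positivity of $\lambda$ is deduced from a theorem of Ledrappier \cite{Led}.

Section \ref{sec.sums} contains the estimates for weighted sums. Section \ref{sec.id} gives a priori bounds and treats the identity regime. The cases $H<1/2$ and $H>1/2$ occupy Sections \ref{sec.small} and \ref{sec.large}. Section \ref{sec.one} deals with networks without inner weights. The appendix records the quoted results and a lemma on the past and future of fBm.

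We write $\|\cdot\|_p$ for the $L_p(\Omega)$-norm, $\|\cdot\|$ for the operator norm, and $S$ for the unit sphere of $\RR^d$. Constants $C$ may depend on $d$, $H$, $p$ and on the exponents and test functions in use. They never depend on $\ep$, $L$ or the layer.

\section{$L_p$-estimates of weighted sums}\label{sec.sums}

\subsection{Conditional expectation of a layer}

We realize each of the $2d^2$ noises as the sequence of unit increments of a two-sided fBm, written as in \cite{MVN}:
\begin{equation}\label{mvn}
t\longmapsto c_H\int_\RR\left((t-s)_+^{H-1/2}-(-s)_+^{H-1/2}\right)d\mathcal W_s .
\end{equation}
Let $\cF_k$ be generated by the increments before time $k$ of the underlying Brownian motions. The unit shift of these increments is ergodic. By \eqref{mvn}, for $s<k$ the $k$th term of each noise is conditionally Gaussian given $\cF_s$, with variance $\sigma_{k-s}^2$, where
\begin{equation}\label{pred}
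0<\sigma_1\leq\sigma_j\leq1,\qquad 1-\sigma_j^2\leq Cj^{2H-2}.
\end{equation}
Its conditional mean is centered Gaussian with variance $1-\sigma_{k-s}^2$. Conditional expectations of random fields are always computed with this conditional law, so that $\cF_s$-measurable arguments may be substituted into them.

Let $v_k^i$ be the columns of $\sqrt d\,V_k$ and $w_k^i$ the rows of $\sqrt d\,W_k$. Set
\[
K_k(x,z)=\frac1d\sum_{i=1}^d v_k^i\,\one_{\{w_k^i\cdot x>0\}}\,(w_k^i\cdot z),\qquad G_k(x)=K_k(x,x)=V_k(W_kx)_+ .
\]
With $\Lambda_k=\|V_k\|\|W_k\|$ we have $|K_k(x,z)|\leq\Lambda_k|z|$, and $G_k$ is $\Lambda_k$-Lipschitz. For $x,z\in S$ define $\wt K_k$ by
\begin{equation}\label{split}
K_k(x,z)=c\,(x\cdot z)\,\eta_k+\wt K_k(x,z),\qquad c=(2\pi d)^{-1/2},\qquad \eta_k=d^{-1/2}\sum_{i=1}^dv_k^i .
\end{equation}
The sequence $\eta$ is a standard $d$-dimensional fractional Gaussian noise.

\begin{lemma}\label{lem.cond}
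For $s<k$, the field $\EE[\wt K_k|\cF_s]$ on $S^2$ has a smooth extension to $\RR^{2d}$. If $|\cdot|_{C^2}$ denotes the $C^2$-norm on $\{|x|\leq 2,\ |z|\leq2\}$, then for every $p\geq1$ and $t>s$,
\begin{equation}\label{cond}
\left\|\,\big|\EE[\wt K_k|\cF_s]\big|_{C^2}\right\|_p\leq C(k-s)^{2H-2},\qquad
\Big\|\,\Big|\sum_{k=s+1}^t\EE[K_k|\cF_s]\Big|_{C^2}\Big\|_p\leq C(t-s)^H .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the standard normal distribution function. If $w$ has law $N(\hat w,\sigma^2I)$ and $|x|=1$, then
\[
\EE[\one_{\{w\cdot x>0\}}\,w\cdot z]=(\hat w\cdot z)\,\mathcal N(\hat w\cdot x/\sigma)+\sigma\,(x\cdot z)\,\mathcal N'(\hat w\cdot x/\sigma)=:\Gamma_{\hat w,\sigma}(x,z).
\]
The right-hand side is smooth in all its variables, and $\Gamma_{0,1}(x,z)=(x\cdot z)/\sqrt{2\pi}$. By the mean value theorem, for $\sigma\in[\sigma_1,1]$,
\[
|\Gamma_{\hat w,\sigma}-\Gamma_{0,1}|_{C^2}\leq C(1+|\hat w|)^C\,(|\hat w|+1-\sigma).
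\]
Write $\hat v^i,\hat w^i$ for the conditional means of $v_k^i,w_k^i$ given $\cF_s$. Since $V_k$ and $W_k$ are conditionally independent,
\[
\EE[\wt K_k|\cF_s]=\frac1d\sum_{i=1}^d\hat v^i\left(\Gamma_{\hat w^i,\sigma_{k-s}}-\Gamma_{0,1}\right).
\]
By \eqref{pred}, both factors are $O((k-s)^{H-1})$ in every $L_p$. This gives the first bound. The second follows from \eqref{split}, because $\|\sum_{k=s+1}^t\eta_k\|_p\leq C(t-s)^H$ and $\sum_{j\leq n}j^{2H-2}\leq Cn^H$.
\end{proof}

\subsection{Sums along an adapted sequence}

Let $\mathcal Y$ be a subset of a Euclidean space. For a function $T$ on $\mathcal Y$, let $|T|_{BL}$ be the sum of its supremum norm and its Lipschitz constant.

\begin{Def}\label{def.index}
Let $F_k(y)$, $y\in\mathcal Y$, be $\cF_k$-measurable random fields, with $\sup_y|F_k(y)|$ bounded in every $L_p$ uniformly in $k$. Put
\[
T_{s,t}(y)=\sum_{k=s+1}^t\EE[F_k(y)|\cF_s].
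\]
We say that $F$ has index $\omega$ if $\|\,|T_{s,t}|_{BL}\|_p\leq C_p(t-s)^\omega$ for all $p$ and all $s<t$.
\end{Def}

The fields $F_k$ themselves need not be continuous.

\begin{prop}\label{prop.sum}
Let $F$ have index $\omega\in(0,1)\setminus\{1/2\}$. Let $(y_k)$ be an adapted $\mathcal Y$-valued sequence. Assume that for all $p$ and all $s<t$ in an interval $\mathcal I$,
\[
\|1\wedge|y_t-y_s|\|_p\leq C_p\,\ep\,(t-s)^\nu,
\]
where $\nu>0$ and $\nu+\omega\neq1$. Let $p\geq2$, $m,n\geq1$, and suppose that $s_i=s_0+im\in\mathcal I$ for $0\leq i\leq n$. Then
\begin{equation}\label{sum1}
\Big\|\sum_{i=0}^{n-1}T_{s_i,s_{i+1}}(y_{s_i})\Big\|_p\leq Cm^\omega\left(n^{\omega\vee\frac12}+\ep\,m^\nu n^{(\nu+\omega)\vee1}\right).
\end{equation}
Moreover, if $s,s+n\in\mathcal I$, then
\begin{equation}\label{sum2}
\Big\|\sum_{k=s}^{s+n-1}F_{k+1}(y_k)\Big\|_p\leq C\left(n^{\omega\vee\frac12}+\ep\,n^{(\nu+\omega)\vee1}\right).
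\end{equation}
\end{prop}

\begin{proof}
Let $\Sigma_\ell$ be the sum of $T_{s,t}(y_s)$ over the intervals $[s,t]$ of the partition with points $s_0+m(i2^\ell\wedge n)$, $i\geq0$. We have to bound $\Sigma_0$. If $2^\ell\geq n$ there is only one interval, and $\|\Sigma_\ell\|_p\leq C(mn)^\omega$.

Let $2^\ell<n$. Then $\Sigma_\ell-\Sigma_{\ell+1}$ is a sum over at most $n2^{-\ell}$ nonoverlapping triples $s<j<t$, with $t-j\leq j-s=m2^\ell$, of the quantities
\begin{align*}
&T_{s,j}(y_s)+T_{j,t}(y_j)-T_{s,t}(y_s)\\
&\qquad=\big(T_{j,t}(y_j)-T_{j,t}(y_s)\big)+\big(T_{j,t}(y_s)-\EE[T_{j,t}(y_s)|\cF_s]\big).
\end{align*}
The first bracket is at most $2|T_{j,t}|_{BL}(1\wedge|y_j-y_s|)$ in modulus. By H\"older's inequality its $L_p$-norm is at most $C\ep(m2^\ell)^{\nu+\omega}$. The second brackets are martingale differences with $L_p$-norms at most $C(m2^\ell)^\omega$. Burkholder's inequality gives
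\[
\|\Sigma_\ell-\Sigma_{\ell+1}\|_p\leq C\ep\,m^{\nu+\omega}\,n\,2^{\ell(\nu+\omega-1)}+Cm^\omega\sqrt n\,2^{\ell(\omega-1/2)} .
\]
Summing over $\ell$ proves \eqref{sum1}. The sum in \eqref{sum2} differs from the one in \eqref{sum1}, taken with $m=1$, by a martingale of $L_p$-norm at most $C\sqrt n$.
\end{proof}

\section{A priori bounds and the identity regime}\label{sec.id}

Let $\chi_k=\one_{\{\ep\Lambda_k\leq1/2\}}$. For all $j\geq1$,
\begin{equation}\label{chi}
1-\chi_k\leq(2\ep\Lambda_k)^j .
\end{equation}
Since $\ep=L^{-\beta}$ and $\Lambda_k$ has all moments, the probability that $\chi_1=\dots=\chi_L=1$ tends to one. Our theorems concern convergence in probability or in law. We may therefore replace $\ep$ by $\ep\chi_{k+1}$ in \eqref{net} and \eqref{jac}. We do so from now on, and we run both recursions for all $k\geq0$. Then $h_k\neq0$, $J_k$ is invertible, and $J_kh_0=h_k$.

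Fix $z_0\in S$ and introduce the polar coordinates
\[
y_k=(u_k,r_k,z_k,q_k)=\Big(\frac{h_k}{|h_k|},\ \log|h_k|,\ \frac{J_kz_0}{|J_kz_0|},\ \log|J_kz_0|\Big)\in\mathcal Y:=(S\times\RR)^2 .
\]
The map $x\mapsto(x/|x|,\log|x|)$ is smooth on $\{1/2\leq|x|\leq3/2\}$. Its differential at $u\in S$ is $\Pi(u)v=(v-(u\cdot v)u,\ u\cdot v)$. Taylor's formula and \eqref{chi} yield
\begin{equation}\label{polar}
y_{k+1}-y_k=\ep F_{k+1}(y_k)+e_{k+1},\qquad |e_k|\leq C\ep^2\Lambda_k^2,
\end{equation}
where
\[
F_k(y)=\big(\Pi(u)K_k(u,u),\ \Pi(z)K_k(u,z)\big).
\]
By Lemma \ref{lem.cond}, $F$ has index $H$.

\begin{lemma}\label{lem.apriori}
Let $\vartheta\geq1/2$ and $\vartheta>H$. For every $p\geq2$,
\begin{equation}\label{ap1}
\|y_t-y_s\|_p\leq C\ep(t-s)^\theta\qquad\text{whenever }\ \ep(t-s)^\vartheta\leq1 .
\end{equation}
Consequently, for all $0\leq s<t$,
\begin{equation}\label{ap2}
\|1\wedge|y_t-y_s|\|_p\leq C\ep(t-s)^\vartheta .
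\end{equation}
\end{lemma}

\begin{proof}
Call $\nu\geq\theta$ good if \eqref{ap1} holds for all $p$ with $\nu$ in place of $\theta$. By \eqref{polar}, $\nu=1$ is good. Suppose that $\nu$ is good and $\nu+H\neq1$. Let $n=t-s$ satisfy $\ep n^\vartheta\leq1$. We apply \eqref{sum2} on $\mathcal I=[s,t]$ and use $1-\vartheta\leq\theta$ to get
\[
\|y_t-y_s\|_p\leq C\left(\ep n^\theta+\ep^2n^{\nu+H}+\ep^2n\right)\leq C\ep\left(n^\theta+n^{\nu-(\vartheta-H)}\right).
\]
So $\theta\vee(\nu-\vartheta+H)$ is good. If $\nu+H=1$, we first increase $\nu$ by $(\vartheta-H)/2$. After finitely many steps we reach $\theta$. Finally, \eqref{ap2} follows from \eqref{ap1} when $\ep(t-s)^\vartheta\leq1$ and is trivial otherwise.
\end{proof}

\begin{theorem}\label{thm.id}
If $\beta>\theta$, then $L^{\beta-\theta}\left(|h_L-h_0|+\|J_L-I\|\right)$ is bounded in probability.
\end{theorem}

\begin{proof}
Take $\vartheta\in(\theta,\beta)$. Then \eqref{ap1} gives $\|y_L-y_0\|_2\leq CL^{\theta-\beta}$. Let $z_0$ run through an orthonormal basis.
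\end{proof}

\section{The case $H<1/2$}\label{sec.small}

In this section we use Lemma \ref{lem.apriori} with $\vartheta=1/2$. For standard normal variables $\xi,\xi'$ with correlation $\rho$, let
\[
\kappa(\rho)=\EE[\xi_+\xi'_+]=\frac1{2\pi}\left(\sqrt{1-\rho^2}+(\pi-\arccos\rho)\rho\right)
\]
be the arc-cosine kernel of \cite{CS}. Define
\begin{equation}\label{ab}
b=\sum_{j=1}^\infty\rho_j\kappa(\rho_j),\qquad a=\frac12+2b,\qquad
\cL f(x)=\frac a{2d}|x|^2\Delta f(x)+\frac bd\,x\cdot\nabla f(x).
\end{equation}
By \eqref{rho}, $\rho_j<0$ for $j\geq1$ and $\sum_{j\geq1}\rho_j=-1/2$. Also, $\kappa$ increases strictly from $\kappa(-1)=0$ to $\kappa(0)=1/(2\pi)$. Hence
\begin{equation}\label{bbound}
-\frac1{4\pi}<b<0,\qquad \frac12-\frac1{2\pi}<a<\frac12 .
\end{equation}

\subsection{A martingale decomposition}

The next estimate holds on time intervals of any length. It will serve for both the critical and the supercritical regime.

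\begin{prop}\label{prop.mart}
Let $f\in C_c^\infty(\RR^d\setminus\{0\})$ or $f(x)=\log|x|$, and let $\delta>0$. For all sufficiently small $\ep$ there is a martingale $M$, with $M_0=0$ and $\|M_{k+1}-M_k\|_2\leq C_\delta\,\ep$, such that for all $n\geq1$,
\[
\Big\|f(h_n)-f(h_0)-\ep^2\sum_{k=0}^{n-1}\cL f(h_k)-M_n\Big\|_1\leq\delta\,(1+\ep^2n).
\]
\end{prop}

\begin{proof}
In both cases $|\nabla^if(x)|\leq C|x|^{-i}$ for $i=1,2,3$. We regard functions of $x\neq0$ also as functions of $(x/|x|,\log|x|)\in S\times\RR$. In these coordinates $|x|\nabla f(x)$ is bounded and Lipschitz. So the field $F^f_k(x)=\nabla f(x)\cdot G_k(x)$ has index $H$, by Lemma \ref{lem.cond}. Let $T_{s,t}$ be associated with it as in Definition \ref{def.index}.

\smallskip
\noindent\emph{Step 1: the corrector.} Fix $m\geq1$ and put
\[
\varphi_k=\frac1m\sum_{j=0}^{m-1}T_{k,k+j}=\sum_{j=1}^{m-1}\Big(1-\frac jm\Big)\EE[F^f_{k+j}|\cF_k].
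\]
By Lemma \ref{lem.cond} and the homogeneity of $G_k$, the variables $\sup_x|x|^i|\nabla^i\varphi_k(x)|$, $i=0,1,2$, have all moments. The tower property gives
\[
\EE[F^f_{k+1}+\varphi_{k+1}|\cF_k]=\frac1m\sum_{j=0}^{m-1}T_{k,k+j+1}=\varphi_k+\frac1mT_{k,k+m}.
\]
Therefore
\[
M_{k+1}-M_k=\ep\Big(F^f_{k+1}+\varphi_{k+1}-\varphi_k-\frac1mT_{k,k+m}\Big)(h_k)
\]
defines a martingale whose increments have $L_2$-norm at most $C_m\ep$.

The segment from $h_k$ to $h_{k+1}$ lies in $\{|x|\geq|h_k|/2\}$. Along it, we expand $f$ to second order and $\varphi_{k+1}$ to first order, and we remove $\chi_{k+1}$ by \eqref{chi}. This gives
\begin{align}
f(h_{k+1})-f(h_k)={}&M_{k+1}-M_k+\ep\big(\varphi_k(h_k)-\varphi_{k+1}(h_{k+1})\big)\nonumber\\
&+\frac\ep mT_{k,k+m}(h_k)+\ep^2Z_{k+1}(h_k)+e'_{k+1},\label{decomp}
\end{align}
where $\|e'_k\|_1\leq C_m\ep^3$ and
\[
Z_k(x)=\tfrac12\nabla^2f(x)[G_k(x),G_k(x)]+\nabla\varphi_k(x)\cdot G_k(x).
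\]
After summation over $k<n$, the telescoping term and the terms $e'_k$ contribute at most $C_m\ep(1+\ep^2n)$ in $L_1$.

\smallskip
\noindent\emph{Step 2: the terms $T_{k,k+m}$.} Split the indices $k<n$ into residue classes modulo $m$. Each class has at most $n/m+1$ elements. By \eqref{sum1} with $\omega=H$ and $\nu=1/2$,
\begin{equation}\label{tail}
\Big\|\frac\ep m\sum_{k=0}^{n-1}T_{k,k+m}(h_k)\Big\|_2\leq Cm^{H-1/2}\left(\ep\sqrt n+\ep^2n\right)+C_m\ep ,
\end{equation}
where $C$ does not depend on $m$.

\smallskip
\noindent\emph{Step 3: the mean of $Z_k$.} Fix $x\neq0$. Almost surely $G_j$ is differentiable at $x$, with derivative $K_j(x,\cdot)$. Since $G_j$ is $\Lambda_j$-Lipschitz, we may differentiate under the conditional expectations that define $\varphi_0$. Averaging first over the vectors $v^i$, we find for $j\geq0$
\begin{align*}
\EE[G_j(x)\otimes G_0(x)]&=d^{-1}\rho_j\kappa(\rho_j)\,|x|^2I,\\
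\EE[K_j(x,G_0(x))]&=d^{-1}\rho_j\,\EE\big[w_j^1\,\one_{\{w_j^1\cdot x>0\}}(w_0^1\cdot x)_+\big]=d^{-1}\rho_j\kappa(\rho_j)\,x .
\end{align*}
In the last equality we used that the part of $w_j^1$ orthogonal to $x$ is centered and independent of $(w_j^1\cdot x,\,w_0^1\cdot x)$. Since $\kappa(1)=1/2$, it follows that $\EE Z_k(x)=\cL_mf(x)$. Here $\cL_m$ is defined as in \eqref{ab}, with $b$ replaced throughout by
\[
b_m=\sum_{j=1}^{m-1}\Big(1-\frac jm\Big)\rho_j\kappa(\rho_j).
\]
In particular, $\sup_x|\cL_mf-\cL f|\leq C|b_m-b|\to0$ as $m\to\infty$.

\smallskip
\noindent\emph{Step 4: averaging.} The field $Z_k$ either vanishes outside the support of $f$, or depends only on $x/|x|$. So $(Z_k)$ is an integrable stationary ergodic sequence of continuous functions on a compact set. The ergodic theorem in separable Banach spaces gives
\[
\delta_m(l):=\EE\sup_x\Big|\frac1l\sum_{k=1}^lZ_k(x)-\cL_mf(x)\Big|\longrightarrow0\qquad\text{as }l\to\infty .
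\]
Cut $\{0,\dots,n-1\}$ into blocks of length $l$, and in each block replace $h_k$ by its value at the first index. In polar coordinates $|Z_k|_{BL}$ is square integrable. By \eqref{ap2}, the replacement costs at most $C_m\ep\sqrt l$ per term in $L_1$. Hence
\begin{equation}\label{aver}
\Big\|\ep^2\sum_{k=0}^{n-1}(Z_{k+1}-\cL_mf)(h_k)\Big\|_1\leq\ep^2n\left(\delta_m(l)+C_m\ep\sqrt l\right)+C_m\ep^2l .
\end{equation}
To conclude, choose $m$ large, then $l$ large, then $\ep$ small.
\end{proof}

\subsection{The diffusion limit and the growth rate}

Let $h^L$ be the piecewise linear process on $[0,1]$ with $h^L_{k/L}=h_k$. Note that $\cL\log|x|$ is the constant $\gamma$ in \eqref{rates}.

\begin{theorem}\label{thm.small}
Let $H<1/2$.

\noindent\emph{(i)} If $\beta=1/2$, then $h^L$ converges in law in $C([0,1];\RR^d)$ to the solution of the It\^o equation in \eqref{limits}. In particular, $\log(|h_L|/|h_0|)$ converges in law to $N(\gamma,a/d)$.

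\noindent\emph{(ii)} If $\beta<1/2$, then $L^{2\beta-1}\log|h_L|\to\gamma$ in probability. We have $\gamma>0$ for $d\geq3$ and $\gamma<0$ for $d=2$.
\end{theorem}

\begin{proof}
(i) By \eqref{ap1} and Kolmogorov's criterion, the interpolations of $(u_k,r_k)$ are tight. So $h^L$ is tight, and every limit point $X$ stays in $\RR^d\setminus\{0\}$. Let $f\in C_c^\infty(\RR^d\setminus\{0\})$ and $s<t$, and let $\Psi$ be a bounded continuous functional of the path on $[0,s]$. Proposition \ref{prop.mart}, in which $\delta$ is arbitrary, shows that
\[
\EE\Big[\Psi(X)\Big(f(X_t)-f(X_s)-\int_s^t\cL f(X_v)\,dv\Big)\Big]=0 .
\]
Thus $X$ solves the martingale problem of an equation with globally Lipschitz coefficients, which determines its law. By It\^o's formula, $\log|X_t|-\log|h_0|-\gamma t$ is a continuous martingale with bracket $at/d$.

(ii) Apply Proposition \ref{prop.mart} to $f=\log|x|$ and $n=L$:
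\[
\|r_L-r_0-\gamma\ep^2L\|_1\leq C_\delta\,\ep\sqrt L+\delta(1+\ep^2L).
\]
Divide by $\ep^2L=L^{1-2\beta}\to\infty$, and then let $\delta\to0$. For $d=2$ we have $\gamma=b/2<0$. For $d\geq3$, \eqref{bbound} gives $4d\gamma>d-2-(d-1)/\pi>0$.
\end{proof}

\begin{remark}
Independent layers correspond to $b=0$ and $a=1/2$. As $H\uparrow1/2$, however, $\sup_{j\geq1}|\rho_j|\to0$ while $\sum_{j\geq1}\rho_j=-1/2$. Hence $b\to-1/(4\pi)$. The infinite depth limit is therefore discontinuous in $H$ at $H=1/2$.
\end{remark}

\section{The case $H>1/2$}\label{sec.large}

\subsection{The Lyapunov exponent of the limit equation}

Let $B$ be a two-sided $d$-dimensional fBm on its canonical space $(\Omega_0,\PP)$. The shifts are $(\tau_tB)_s=B_{t+s}-B_t$, and $\tau_1$ is ergodic. Let $\cF^+$ and $\cF^-$ be the completed $\sigma$-fields generated by $(B_t)_{t\geq0}$ and $(B_t)_{t\leq0}$.

In polar coordinates, the Young equation $dX=c|X|\,dB$ reads
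\begin{equation}\label{UR}
d(U_t,R_t)=c\,\Pi(U_t)\,dB_t .
\end{equation}
We write $U_t(u),R_t(u)$, $t\in\RR$, for the solution with initial value $(u,0)\in S\times\RR$. By the chain rule,
\[
e^{R_t(u)}\big(1,U_t(u)\big)=\Phi_t(1,u),\qquad\text{where}\qquad
d\Phi_t=c\begin{pmatrix}0&dB_t^{\top}\\ dB_t&0\end{pmatrix}\Phi_t,\quad \Phi_0=I .
\]
The linear cocycle $\Phi$ acts on $\RR^{1+d}$ and preserves the Lorentz form $x_0x_0'-x\cdot x'$. Applying this to $(1,u)$ and $(1,u')$ gives
\begin{equation}\label{conf}
e^{R_t(u)+R_t(u')}\,|U_t(u)-U_t(u')|^2=|u-u'|^2 .
\end{equation}
Each $\Phi_t$ is the product of a rotation and a Lorentz boost. So its singular values are $\|\Phi_t\|,1,\dots,1,\|\Phi_t\|^{-1}$, and
\begin{equation}\label{maxR}
\log\|\Phi_t\|=\max_{u\in S}R_t(u).
\end{equation}
This variable is integrable by Proposition \ref{prop.young}(i). By Kingman's theorem, the constant
\[
\lambda=\lim_{n\to\infty}\frac1n\log\|\Phi_n\|\geq0
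\]
exists almost surely and in $L_1$.

\begin{lemma}\label{lem.noinv}
No deterministic probability measure on $S$ is almost surely invariant under $U_1$.
\end{lemma}

\begin{proof}
Suppose that $\mu_0$ is such a measure, and fix $\alpha\in(1/2,H)$. The map $U_1$ depends continuously on the driver in the $\alpha$-H\"older norm. Linear paths on $[0,1]$ belong to the Cameron--Martin space of $B$, hence to the support of its law. So $\mu_0$ is invariant under the map $U_1$ driven by $t\mapsto Mtv$, for all $M>0$ and $v\in S$. As $M\to\infty$, this map sends every $u\neq-v$ to $v$. Thus $\mu_0(\{v,-v\})=1$ for every $v\in S$, which is impossible for $d\geq2$.
\end{proof}

\begin{Def}\label{def.adm}
A probability measure $\mu(dB,du)=\PP(dB)\mu_B(du)$ on $\Omega_0\times S$ is admissible if it is invariant under $\Theta(B,u)=(\tau_1B,U_1(u))$ and the map $B\mapsto\mu_B$ is $\cF^-$-measurable.
\end{Def}

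Admissible measures will be constructed in the proof of Theorem \ref{thm.large}.

\begin{prop}\label{prop.lyap}
If $\mu$ is admissible, then $\int R_1\,d\mu=\lambda>0$.
\end{prop}

\begin{proof}
Invariance means that $U_1$ maps $\mu_B$ to $\mu_{\tau_1B}$. Suppose that $\lambda=0$. Then all Lyapunov exponents of $\Phi$ vanish. Identify $u$ with the line through $(1,u)$, and apply Proposition \ref{prop.led} with $\mathcal B=\cF^+$. It shows that $\mu_B$ is $\cF^+$-measurable. By Lemma \ref{lem.triv} it is then deterministic, which contradicts Lemma \ref{lem.noinv}. So $\lambda>0$.

The lowest exponent $-\lambda$ is now simple. By Oseledets' theorem \cite{Ar}, there is an equivariant line on which $n^{-1}\log|\Phi_nx|\to-\lambda$ as $n\to\pm\infty$. It consists of the vectors that decay exponentially in forward time. Hence it is $\cF^+$-measurable, and the Lorentz form vanishes on it. So it is spanned by $(1,\zeta)$ for some $\zeta=\zeta(B)\in S$. Taking $u'=\zeta$ in \eqref{conf} and using \eqref{maxR}, we get
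\begin{equation}\label{allu}
\lim_{n\to+\infty}R_n(u)/n=\lambda\qquad\text{for all }u\neq\zeta .
\end{equation}

We claim that $\mu_B(\{\zeta\})=0$. This mass is shift invariant, so it equals a constant $m_0$. Assume that $m_0>0$, and let
\[
A(B)=\{u\in S:\ \mu_B(\{u\})=m_0\}.
\]
This set is finite and $\cF^-$-measurable. It contains $\zeta$, and $U_{-n}(A(B))=A(\tau_{-n}B)$. Let $u\in A(B)\setminus\{\zeta\}$. Poincar\'e recurrence, applied to the smallest distance between two points of $A$, shows that $|U_{-n}(u)-U_{-n}(\zeta)|$ does not tend to zero. Since $R_{-n}(\zeta)\to+\infty$, identity \eqref{conf} forces $\liminf_nR_{-n}(u)=-\infty$.

Thus $\zeta$ is the only point of $A(B)$ at which $R_{-n}\to+\infty$. This description is $\cF^-$-measurable, so $\zeta$ is deterministic by Lemma \ref{lem.triv}. The Dirac mass at $\zeta$ then contradicts Lemma \ref{lem.noinv}, and the claim follows.

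Hence \eqref{allu} holds $\mu$-almost everywhere. Since $R_n=\sum_{i<n}R_1\circ\Theta^i$, Birkhoff's theorem gives $\int R_1\,d\mu=\lambda$.
\end{proof}

\subsection{The network as a perturbed Euler scheme}

Let $N=\lfloor\ep^{-1/H}\rfloor$, so that $\ep N^H\leq1$ and $\ep N^H\to1$. By self-similarity we can write
\[
\eta_k=N^H\big(B_{k/N}-B_{(k-1)/N}\big),
\]
where $B$ is a two-sided fBm. It is obtained by rescaling the sum of the fBms whose increments are $v^1,\dots,v^d$. The $\sigma$-field $\mathcal G$ generated by all $W_k$ and all $v_k^i-d^{-1/2}\eta_k$ is independent of $B$. The variable $y_k$ is measurable with respect to $\mathcal G$ and the increments of $B$ before time $k/N$.

By \eqref{split}, the field in \eqref{polar} has the form
\[
F_k(y)=g(y)\eta_k+\wt F_k(y),\qquad g(y)=c\big(\Pi(u),\ (u\cdot z)\Pi(z)\big),
\]
where $\wt F_k$ is defined like $F_k$, with $\wt K_k$ in place of $K_k$. We extend $g$ to a $C_b^3$ function on the ambient Euclidean space.

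\begin{lemma}\label{lem.window}
Fix an integer $l\geq1$. For each integer $i\geq0$, let $Y^i$ solve $dY=g(Y)\,dB$ on $[i,i+l]$ with $Y^i_i=y_{iN}$. Then
\[
\lim_{\ep\to0}\ \sup_{i\geq0}\ \EE\max_{iN\leq k\leq(i+l)N}\big|y_k-Y^i_{k/N}\big|=0 .
\]
\end{lemma}

\begin{proof}
Let $Q$ be the piecewise linear process with $Q_0=0$ and
\[
Q_{(k+1)/N}-Q_{k/N}=\ep\wt F_{k+1}(y_k)+e_{k+1}.
\]
By \eqref{polar}, $(y_k)$ is the Euler scheme of mesh $1/N$ for the vector fields $(g,I)$ and the driver $(\ep N^HB,Q)$.

Choose exponents with
\[
\tfrac12\vee(2H-1)<\omega<H<\vartheta<2H-\omega .
\]
By the first bound in \eqref{cond}, $\wt F$ has index $\omega$. Let $n=t-s\leq lN$. From \eqref{sum2}, \eqref{ap2} and $\ep\leq N^{-H}$ we obtain
\[
\|Q_{t/N}-Q_{s/N}\|_p\leq C\left(\ep n^\omega+\ep^2n^{\vartheta+\omega}\right)\leq C_l\,N^{\vartheta+\omega-2H}\,(n/N)^\omega .
\]
By linear interpolation the bound extends to all pairs of times in $[i,i+l]$. Take $\alpha\in(1/2,\omega)$. Since $\vartheta+\omega<2H$, Kolmogorov's criterion shows that the $\alpha$-H\"older seminorm of $Q$ on $[i,i+l]$ tends to zero in every $L_p$, uniformly in $i$. So the driver converges to $(B,0)$ in the same sense. Parts (ii) and (iii) of Proposition \ref{prop.young} give convergence in probability, uniformly in $i$. Part (i) gives uniform integrability.
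\end{proof}

\subsection{The Young limit and the growth rate}

\begin{theorem}\label{thm.large}
Let $H>1/2$.

\noindent\emph{(i)} If $\beta=H$, then $h^L$ converges in law in $C([0,1];\RR^d)$ to the solution $X$ of the Young equation in \eqref{limits}. The variable $X_1$ is not deterministic.

\noindent\emph{(ii)} If $\beta<H$, then $L^{\beta/H-1}\log|h_L|\to\lambda$ in probability, and $\lambda>0$.
\end{theorem}

\begin{proof}
The components $(u,r)$ of $Y^i$ solve \eqref{UR}. If $\beta=H$, then $N=L$, and the convergence in (i) is Lemma \ref{lem.window} with $i=0$ and $l=1$. The linear drivers in the proof of Lemma \ref{lem.noinv} show that $X_1/|X_1|$ has full support in $S$.

Let $\beta<H$ and $n=\lfloor L/N\rfloor$. Then $n\sim L^{1-\beta/H}\to\infty$. By Lemma \ref{lem.window}, the increment of $r$ over any $N$ or fewer layers is bounded in $L_1$. So it suffices to prove that $r_{nN}/n\to\lambda$ in $L_1$.

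Let $\mu^L$ be the average over $0\leq i<n$ of the laws of $(\tau_iB,u_{iN})$. These measures have first marginal $\PP$, so they are tight. Let $\mu$ be their limit along a subsequence. Bounded continuous functions are dense in $L_1(\Omega_0;C(S))$. Hence, along the subsequence,
\begin{equation}\label{stable}
\int\Psi\,d\mu^L\longrightarrow\int\Psi\,d\mu\qquad\text{for all }\Psi\in L_1(\Omega_0;C(S)).
\end{equation}
If $\Psi$ is bounded and uniformly Lipschitz in $u$, then Lemma \ref{lem.window} and a telescoping sum give $\int(\Psi\circ\Theta-\Psi)\,d\mu^L\to0$. By \eqref{stable}, $\mu$ is invariant.

Next, $u_{iN}$ is a function of $\mathcal G$ and of the past of $\tau_iB$, and $\mathcal G$ is independent of $B$. So for bounded measurable $\Xi$ on $\Omega_0$ and $f\in C(S)$,
\[
\int\Xi\,f(u)\,d\mu^L=\int\EE[\Xi|\cF^-]\,f(u)\,d\mu^L .
\]
This identity passes to $\mu$ by \eqref{stable}. Thus $\mu$ is admissible.

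Proposition \ref{prop.lyap} now gives $\lambda>0$. Since it applies to every limit point, Lemma \ref{lem.window} and \eqref{stable} also give
\begin{equation}\label{mean}
\frac1n\EE[r_{nN}-r_0]=\int R_1\,d\mu^L+o(1)\longrightarrow\lambda .
\end{equation}
Finally, fix $l$. By \eqref{maxR} and Lemma \ref{lem.window}, $r_{(i+l)N}-r_{iN}$ is at most $\log\|\Phi_l(\tau_iB)\|$, plus an error that tends to zero in $L_1$ uniformly in $i$. Sum over the multiples $i$ of $l$ and use the convexity of the positive part:
\[
\limsup_{L\to\infty}\EE\Big(\frac{r_{nN}}n-\lambda\Big)_+\leq\EE\Big(\frac1l\log\|\Phi_l\|-\lambda\Big)_+ .
\]
The right-hand side tends to zero as $l\to\infty$. Together with \eqref{mean}, this proves the convergence in $L_1$.
\end{proof}

We can now complete the description of the Jacobian for both ranges of $H$.

\begin{cor}\label{cor.jac}
Let $H\neq1/2$. If $\beta=\theta$, then $\|J_L\|$ is bounded in probability, and $J_L$ does not converge in probability to $I$. If $\beta<\theta$, and $d\geq3$ or $H>1/2$, then there is $c_0>0$ such that
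\[
\PP\big(\|J_L\|\geq\exp(c_0L^{1-\beta/\theta})\big)\longrightarrow1 .
\]
\end{cor}

\begin{proof}
Let $\beta=\theta$. For each $z_0$, the variable $q_L$ is bounded in $L_1$. This follows from \eqref{ap1} if $H<1/2$ and from Lemma \ref{lem.window} if $H>1/2$. The other assertions follow from $J_Lh_0=h_L$ and Theorems \ref{thm.small} and \ref{thm.large}.
\end{proof}

\section{Networks without inner weights}\label{sec.one}

Consider now the simpler network
\begin{equation}\label{net1}
h_{k+1}=h_k+\ep\,V_{k+1}\psi(h_k),\qquad \ep=L^{-\beta},
\end{equation}
where $\psi(t)=\max(t,\varsigma t)$, $0<\varsigma\leq1$, acts coordinatewise. For independent layers, $\varsigma\geq1/\sqrt2$ and $d\geq9$, it explodes when $\beta<1/2$, just as \eqref{net} does \cite{MFBV}. For $H<1/2$ the opposite happens in every width.

\begin{theorem}\label{thm.one}
Let $H<1/2$ and $0<\beta<1/2$, and let $h$ be given by \eqref{net1}. For every $\delta>0$,
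\[
\PP\Big(-\frac1{2d}-\delta\leq L^{2\beta-1}\log|h_L|\leq-\frac{\varsigma^2}{2d}+\delta\Big)\longrightarrow1 .
\]
\end{theorem}

\begin{proof}
Put $G_k(x)=V_k\psi(x)$ and $\Lambda_k=\|V_k\|$, and truncate as in Section \ref{sec.id}. Since $\psi$ is Lipschitz and sums of $n$ consecutive matrices $V_k$ are $O(n^H)$ in every $L_p$, the field $G$ has index $H$ on $S$. So Lemma \ref{lem.apriori} holds for $y_k=(u_k,r_k)$.

We follow the proof of Proposition \ref{prop.mart} with $f=\log|x|$. The corrector is now
\[
\varphi_k(x)=\nabla f(x)\cdot\sum_{j=1}^{m-1}\Big(1-\frac jm\Big)\EE[V_{k+j}|\cF_k]\,\psi(x).
\]
On each open orthant, $\psi(x)=Dx$ for a constant diagonal matrix $D$. There,
\[
\EE[G_j(x)\otimes G_0(x)]=d^{-1}\rho_j|\psi(x)|^2I,\qquad \EE[V_jDV_0\psi(x)]=d^{-1}\rho_jD\psi(x).
\]
We assign each boundary point to an adjacent orthant. Since $\sum_{j\geq1}\rho_j=-1/2$, the second order term disappears in the limit, and uniformly in $x$,
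\begin{equation}\label{drift1}
\EE Z_k(x)\longrightarrow-\frac{|\psi(x)|^2}{2d\,|x|^2}\in\Big[-\frac1{2d},-\frac{\varsigma^2}{2d}\Big]\qquad\text{as }m\to\infty .
\end{equation}

Step 2 is unchanged. The ergodic theorem in Step 4 applies on the intersection of $S$ with each closed orthant. Only two arguments need attention: the expansion of $\varphi_{k+1}$ in \eqref{decomp}, and the freezing of $h_k$ over a block of length $l$. Both are valid outside the event $O_k$ that $h_k,\dots,h_{k+l}$ do not lie in a single open orthant. In polar coordinates $\varphi_k$ is Lipschitz and $Z_k$ is bounded, with constants that have all moments. So on $O_k$ the error per layer is at most $\ep^2$ times a variable of $L_2$-norm at most $C_m$. For any $j\geq1$, the total additional error in $L_1$ is therefore at most
\[
C_m\ep^2\Big(j+l+L\sup_{k\geq j}\PP(O_k)^{1/2}\Big).
\]

To bound $\PP(O_k)$, let $k\geq j$ and $x=h_{k-j}$. For $k\leq t\leq k+l$, the Lipschitz property of $\psi$ and \eqref{chi} give
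\[
h_t=x+\ep(V_{k-j+1}+\dots+V_t)\psi(x)+\ep^2|x|\,e''_t,\qquad \|e''_t\|_1\leq C_{j,l}.
\]
On $O_k$, some coordinate of $h_k$ has modulus at most $\max_t|h_t-h_k|$. Suppose in addition that $\Lambda_{k+1}+\dots+\Lambda_{k+l}\leq M$ and $\ep\max_t|e''_t|\leq1$. Then some coordinate of
\[
x+\ep(V_{k-j+1}+\dots+V_k)\psi(x)
\]
has modulus at most $\ep(M+3)|x|$. By \eqref{mvn} and $|\psi(x)|\geq\varsigma|x|$, each of these coordinates is conditionally Gaussian given $\cF_{k-j}$, with standard deviation at least $C^{-1}\ep j^H|x|$. Therefore
\[
\PP(O_k)\leq Cl/M+C_{j,l}\,\ep+C(M+3)j^{-H}.
\]
For fixed $m$ and $l$, this is made as small as we wish by choosing $M$, then $j$, then $\ep$. The theorem follows from \eqref{drift1} as in the proof of Theorem \ref{thm.small}(ii).
\end{proof}

\section{Appendix}

\subsection{Young equations and linear cocycles}

Parts (i) and (ii) of the next proposition are the first order case of the estimates in \cite[Section 4]{HLN}. Part (iii) is the local Lipschitz continuity of the solution map; see \cite{FV}.

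\begin{prop}\label{prop.young}
Let $\alpha\in(1/2,1)$ and $g\in C_b^3$. Let $x$ be a path on $[0,l]$ with finite $\alpha$-H\"older seminorm $[x]_\alpha$. Let $Y$ solve $dY=g(Y)\,dx$, and let $Y^N$ be the Euler scheme of mesh $1/N$ with the same initial value. The following hold with constants independent of $N$ and of the initial value.

\noindent\emph{(i)} $[Y]_\alpha+[Y^N]_\alpha\leq C(1+[x]_\alpha)^{1/\alpha}$.

\noindent\emph{(ii)} If $[x]_\alpha\leq M$, then $\sup_t|Y_t-Y^N_t|\leq C_MN^{1-2\alpha}$.

\noindent\emph{(iii)} Let $Y'$ be the solution driven by $x'$, with the same initial value. If $[x]_\alpha,[x']_\alpha\leq M$, then $\sup_t|Y_t-Y'_t|\leq C_M[x-x']_\alpha$.
\end{prop}

The following theorem is due to Ledrappier \cite{Led}. We use the formulation in \cite{AV}.

\begin{prop}\label{prop.led}
Let $\tau$ be an invertible ergodic transformation of a Lebesgue space $(\Omega_0,\PP)$. Let $\mathcal B$ be a sub-$\sigma$-field with $\tau^{-1}\mathcal B\subset\mathcal B$, whose translates generate the whole $\sigma$-field. Let $\Phi_1$ be a $\mathcal B$-measurable invertible matrix with $\log\|\Phi_1^{\pm1}\|$ integrable. Suppose that all Lyapunov exponents of the cocycle generated by $\Phi_1$ are equal. Then every invariant probability measure of the projective cocycle with first marginal $\PP$ has a $\mathcal B$-measurable disintegration, up to null sets.
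\end{prop}

\subsection{Past and future of fractional Brownian motion}

The next fact is classical in prediction theory. We include a short proof.

\begin{lemma}\label{lem.triv}
For $H>1/2$, the $\sigma$-field $\cF^+\cap\cF^-$ is trivial.
\end{lemma}

\begin{proof}
Up to a constant, the Gaussian space of $B$ is isometric to the completion of the $\RR^d$-valued step functions under the squared norm
\[
\int_\RR|\hat\phi(\xi)|^2|\xi|^{1-2H}d\xi .
\]
Convergence in this norm implies convergence as tempered distributions. Let $P_\pm$ be the orthogonal projections onto the closed spans of $\{B_t:\pm t\geq0\}$. An element of both ranges is a distribution supported at the origin, so its Fourier transform is a polynomial. Since $1-2H>-1$, this polynomial is zero.

By von Neumann's theorem on alternating projections, $(P_+P_-)^n\to0$ strongly. On the $j$th Wiener chaos, conditional expectation given $\cF^\pm$ acts as $P_\pm^{\otimes j}$. Let $\Xi\in L_2$ be measurable for both $\sigma$-fields. For $j\geq1$, its $j$th chaos component is fixed by $((P_+P_-)^n)^{\otimes j}$ for all $n$, and so it vanishes. Hence $\Xi$ is constant.
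\end{proof}

\end{document}
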